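\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CP}[1]{\mathbb{C}P^{#1}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Sh}{\mathcal{S}}

\title{Uniqueness and abundance of Laplacian shrinkers\\ via a dynamical system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complete $\Sp(2)$-invariant shrinking solitons of the $\mathrm{G}_2$ Laplacian flow: up to scale, the explicit example of Haskins--Nordstr\"om on $\Lambda^2_-S^4$ is the only one. With $\SU(3)$ symmetry uniqueness fails. We show that $\Lambda^2_-\CP{2}$ carries uncountably many complete gradient shrinkers, and that the explicit shrinker on this manifold is a limit of complete shrinkers with unbounded scalar curvature. The proofs use a projective form of the soliton equations, in which a shrinker is a trajectory in a triangle and is incomplete exactly when it runs into one of the three open edges.
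\end{abstract}

\tableofcontents

\section{Introduction}

Bryant's Laplacian flow $\partial\varphi/\partial\mathsf{t}=\Delta_\varphi\varphi$ deforms closed $\mathrm{G}_2$-structures, and its fixed points are the torsion-free ones \cite{Bryant}. Its self-similar solutions come from \emph{Laplacian solitons}, that is, triples $(\varphi,X,\lambda)$ with
\[
d\varphi=0,\qquad \Delta_\varphi\varphi=\lambda\varphi+\mathcal{L}_X\varphi .
\]
Those with $\lambda<0$ are called \emph{shrinkers} and are the natural candidates for models of finite-time singularities. There are none on compact manifolds \cite{Lin}, so one looks for complete non-compact examples. Homogeneous shrinkers were found by Lauret \cite{Lauret}, and the first inhomogeneous ones by Fowdar \cite{Fowdar}.

Haskins--Nordstr\"om \cite{HN} began the study of cohomogeneity one solitons with symmetry group $\Sp(2)$ or $\SU(3)$. Complete examples live on $\Lambda^2_-S^4$ and $\Lambda^2_-\CP{2}$, respectively. Fix the scale by $\lambda=-9$. Near the zero section of $\Lambda^2_-\CP{2}$ they found a 2-parameter family $\Sh_{b,c}$, $b>0$, $c\in\mathbb{R}$, of invariant gradient shrinkers, where $b$ measures the size of the zero section. The members with $c=0$ also describe the $\Sp(2)$-invariant shrinkers near the zero section of $\Lambda^2_-S^4$. They showed that $\Sh_{1/2,0}$ is explicit, complete and asymptotically conical (AC). We call it \emph{the explicit shrinker}.

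Haskins--Khan--Payne \cite{HKP} proved that an AC gradient shrinker is determined by its cone. Haskins--Juneman--Nordstr\"om \cite{HJN} classified the complete $\Sp(2)$-invariant expanders and described all $\Sp(2)$-invariant soliton ends. They left the classification of complete $\Sp(2)$-invariant shrinkers open, and pointed out a source of difficulty: the only stable behaviour of a shrinker end is to be incomplete. To our knowledge no member of the family $\Sh_{b,c}$ other than the explicit one was known to be complete.

Our first result solves the classification problem.

\begin{thmx}\label{thmA}
$\Sh_{b,0}$ is complete if and only if $b=1/2$. Hence, up to scale, the explicit shrinker on $\Lambda^2_-S^4$ is the only complete $\Sp(2)$-invariant Laplacian shrinker with principal orbit $\CP{3}$.
\end{thmx}

No assumption on curvature or on the asymptotic geometry is made. For $\SU(3)$ the outcome is very different.

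\begin{thmx}\label{thmB}
For every $b\neq 1/2$ there is $c>0$ such that $\Sh_{b,c}$ is a complete gradient shrinker on $\Lambda^2_-\CP{2}$ with complete soliton vector field. In particular, $\Lambda^2_-\CP{2}$ carries uncountably many complete gradient Laplacian shrinkers, no two of which are isomorphic up to scale.
\end{thmx}

Since the vector fields are complete, each of these solitons generates an ancient solution of the Laplacian flow. Near the explicit shrinker we can say more.

\begin{thmx}\label{thmC}
There is a neighbourhood $U$ of $(1/2,0)$ in the $(b,c)$-plane with the following properties.
\begin{itemize}
\item If $(b,c)\in U\setminus\{(1/2,0)\}$ and $\Sh_{b,c}$ is complete, then its scalar curvature is unbounded.
\item Every sufficiently small circle centred at $(1/2,0)$ contains a parameter for which $\Sh_{b,c}$ is complete.
\end{itemize}
\end{thmx}

Thus the explicit shrinker is isolated among complete $\SU(3)$-invariant shrinkers of bounded curvature, but not among all complete ones. We do not decide whether there is another one of bounded curvature far from it.

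\subsection*{Strategy of the proofs and the underlying dynamical system}

We adapt the method by which Lehmann \cite{Lehmann} constructed AC metrics with holonomy $\mathrm{Spin}(7)$. Following Atiyah--Hitchin \cite{AH}, he passes to projective coordinates, in which degeneration of the metric means leaving a bounded region. He shows that two kinds of behaviour each occur for an open, non-empty set of parameters, and obtains the solution he wants from the connectedness of the parameter space. Trapping regions then give finer information.

For shrinkers, complete solutions are not stable, so we apply the connectedness argument to different kinds of \emph{incomplete} behaviour. An invariant metric on the principal orbit $\SU(3)/T^2$ is given by three lengths $f_1,f_2,f_3$, and its shape $[f_1^2:f_2^2:f_3^2]$ is a point of a triangle. A trajectory can leave the triangle through one of the three open edges, and each way of doing so is an open condition. It cannot leave through a vertex. We then prove that a trajectory which never leaves has infinite length. This is the first part of the next theorem, in which $t$ is arc length and $V=f_1f_2f_3$.

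\begin{thmx}\label{thmD}
Extend an $\SU(3)$-invariant shrinker as far as possible in the direction of increasing $V$. Then either
\begin{enumerate}
\item[(i)] $t$ has a finite limit, one function $f_k$ tends to $0$ and the other two tend to $\infty$, or
\item[(ii)] $t\to\infty$, and the soliton vector field is complete on the end.
\end{enumerate}
For each $k$, case (i) is stable under perturbation of the initial data. If in case (ii) the scalar curvature is bounded, then either each $f_i/t$ has a positive limit, or $\log V$ is comparable to $t$ and $f_i/f_k\to0$ for some $k$ and both $i\ne k$.
\end{thmx}

Analogues for steady solitons and for $\Sp(2)$-invariant solitons are proved in \cite{HN} and \cite{HJN}, and the behaviour (i) was found in \cite{HN}.

Theorem \ref{thmA} rests on the identity \eqref{F-eq}, whose source term contains the square of a function that vanishes identically only on the explicit shrinker. Together with two barriers it shows that $\Sh_{b,0}$ leaves through the first edge if $b\neq1/2$. For large $c$, $\Sh_{b,c}$ leaves through the third edge, and Theorem \ref{thmB} follows by connectedness. Theorem \ref{thmC} combines the same argument with a uniform estimate for ends of bounded scalar curvature.

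\section{Preliminaries}

A closed $\mathrm{G}_2$-structure has a torsion 2-form $\tau$ with $\Delta_\varphi\varphi=d\tau$ and $\Scal=-\frac12|\tau|^2$ \cite{Bryant}. Rescaling a soliton rescales $\lambda$, and we take $\lambda=-9$ throughout.

We recall the invariant soliton equations from \cite{HN}. In terms of invariant forms $\omega_i,\alpha$ on $\SU(3)/T^2$, an invariant closed $\mathrm{G}_2$-structure on $I\times\SU(3)/T^2$ can be written as
\[
\varphi=(f_1^2\omega_1+f_2^2\omega_2+f_3^2\omega_3)\wedge dt+f_1f_2f_3\,\alpha,\qquad f_i>0 .
\]
Here $t$ is arc length and the 2-forms $f_i^2\omega_i$ are orthonormal. Put $V=f_1f_2f_3$ and $S=f_1^2+f_2^2+f_3^2$, and write $\tau=\sum\tau_i\omega_i$ and $X=u\,\partial_t$. In particular $X$ is a gradient. The soliton equations are
\begin{gather*}
2\partial_tV=S,\qquad \tau_i=\partial_t(f_i^2)+f_i^2(2f_i^2-S)/V,\\
\partial_t(\tau_i-uf_i^2)=\lambda f_i^2,\qquad \textstyle\sum_i(\tau_i-uf_i^2)=2\lambda V .
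\end{gather*}
The $\Sp(2)$-invariant solitons on $I\times\CP{3}$ correspond to the solutions with $f_2=f_3$.

As in \cite{HN,HJN} we work with the adjusted torsion $\tau_i-uf_i^2$. Set
\[
w_i=(\tau_i-uf_i^2)/\lambda,\qquad q_i=w_i/f_i^2,
\]
and let a bar denote the mean over $i=1,2,3$. The first two equations give $\sum\tau_i/f_i^2=0$, so $u=9\bar q$ and $\tau_i/f_i^2=-9(q_i-\bar q)$. The system is therefore equivalent to
\begin{equation}\label{t-system}
\partial_t\log f_i^2=\frac{S-2f_i^2}{V}-9(q_i-\bar q),\qquad \partial_tw_i=f_i^2,\qquad w_1+w_2+w_3=2V .
\end{equation}
The explicit shrinker is
\begin{equation}\label{explicit}
f_1=t,\qquad f_2^2=f_3^2=\tfrac14(1+t^2),\qquad w_1=\tfrac13t^3,\qquad w_2=w_3=\tfrac14\big(t+\tfrac13t^3\big).
\end{equation}

\section{The shrinker equations on projective space}

Since $V$ is increasing, we can use $s=\log V$ as the parameter. \emph{A prime always denotes $d/ds$.} Define
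\[
\xi_i=\frac{f_i^2}{S},\qquad \eta_i=\frac{w_i}{2V},\qquad
\kappa=\frac{36V^2}{S^2}=36\,(V\xi_1\xi_2\xi_3)^{2/3},\qquad \pi_i=\frac{\kappa\eta_i}{\xi_i}=3\sqrt\kappa\,q_i .
\]
The point $\xi$ lies in the open triangle $\{\xi_i>0,\ \sum\xi_i=1\}$, and $\sum\eta_i=1$. Note that $\kappa\le4V^{2/3}$ and $\kappa=\sum\xi_i\pi_i$. The definitions give
\begin{equation}\label{dictionary}
dt=\frac{\sqrt\kappa}{3}\,ds,\qquad u=\frac{3\bar\pi}{\sqrt\kappa},\qquad
\Scal=-\frac{9}{2\kappa}\sum_i(\pi_i-\bar\pi)^2,
\end{equation}
and, for $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{product}
\sqrt\kappa\,\pi_k=108\,w_k\,\xi_i\xi_j .
\end{equation}

\begin{lemma}
Put $G_i(\xi)=4\xi_i(|\xi|^2-\xi_i)$. The system \eqref{t-system} is equivalent to
\begin{equation}\label{main}
\xi'=G(\xi)+\kappa(\xi-\eta),\qquad \eta'=\xi-\eta .
\end{equation}
Moreover, with $h=4|\xi|^2-3+\kappa-2\bar\pi$,
\begin{align}
\kappa'&=\kappa\big(8|\xi|^2-2+2(\kappa-\bar\pi)\big),\label{kappa-eq}\\
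\pi_i'&=\kappa+\pi_i(h+4\xi_i+\pi_i),\label{pi-eq}\\
(\pi_i-\pi_j)'&=(h+\pi_i+\pi_j)(\pi_i-\pi_j)+4(\xi_i\pi_i-\xi_j\pi_j).\label{diff-eq}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{t-system}, $w_i'=2V\xi_i$ and $(\log f_i^2)'=2-4\xi_i-\pi_i+\bar\pi$. Hence $(\log S)'=2-4|\xi|^2-\kappa+\bar\pi$. This gives \eqref{main} and \eqref{kappa-eq}. Differentiating $\pi_i=\kappa\eta_i/\xi_i$ gives \eqref{pi-eq}, and \eqref{diff-eq} follows. Conversely, $\xi$, $\eta$ and $V$ determine $f_i$ and $w_i$.
\end{proof}

We will often use that $|\xi|^2\ge1/3$, so that $G_i\ge0$ wherever $\xi_i\le1/3$.

\section{Local solutions around the singular orbits}

\begin{theorem}[{\cite{HN}}]\label{HN-thm}
For each $b>0$ and $c\in\mathbb{R}$ there is a unique $\SU(3)$-invariant shrinker $\Sh_{b,c}$ near the zero section of $\Lambda^2_-\CP{2}$ with
\[
f_1=t+O(t^3),\qquad f_2(0)=f_3(0)=b,\qquad (w_1,w_2,w_3)(0)=(0,-c/9,c/9).
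\]
The functions $f_i,w_i$ are smooth up to $t=0$. Up to discrete symmetries, every complete $\SU(3)$-invariant shrinker with principal orbit $\SU(3)/T^2$ extends some $\Sh_{b,c}$, and every complete $\Sp(2)$-invariant shrinker with principal orbit $\CP{3}$ corresponds to the extension of some $\Sh_{b,0}$.
\end{theorem}

From now on $\Sh_{b,c}$ denotes the maximal solution. Exchanging the indices $2$ and $3$ turns $\Sh_{b,c}$ into $\Sh_{b,-c}$. As $t\to0$,
\begin{equation}\label{initial}
\xi_1\sim\frac{V^2}{2b^6},\qquad \frac{\eta_1}{\xi_1}\to\frac13,\qquad \xi_2,\xi_3\to\frac12 .
\end{equation}

\begin{lemma}\label{analytic}
$(\xi,\eta)$ is a real analytic function of $(s,b,c)$ on its domain of definition, which is open.
\end{lemma}

\begin{proof}
Write $\xi_1=V^2y_1$, $\xi_3=y_2$, $\eta_1=V^2y_3$, $\eta_3=c/(18V)+y_4$ and $\chi=(y_1y_2\xi_2)^{2/3}$. Then \eqref{main} reads
\begin{align*}
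V\partial_Vy_1&=y_1(4|\xi|^2-4\xi_1-2)+36V^2\chi(y_1-y_3), & V\partial_Vy_3&=y_1-3y_3,\\
V\partial_Vy_2&=4y_2(|\xi|^2-y_2)+36V^2\chi(y_2-y_4)-2cV\chi, & V\partial_Vy_4&=y_2-y_4,
\end{align*}
with $y(0)=(\frac1{2b^6},\frac12,\frac1{6b^6},\frac12)$. At $(0,y(0))$ the right-hand side vanishes, and its $y$-derivative $L$ has eigenvalues $0,-2,-3,-1$. So $V\partial_V-L$ has a bounded inverse on power series without constant term, in the norm $\sum|a_m|\varepsilon^m$ and uniformly in $\varepsilon$. For small $\varepsilon$ the contraction principle gives a solution which is analytic in $(V,b,c)$. A smooth solution has the same Taylor series, and so agrees with it by Gronwall's inequality. For $V>0$ the system is regular.
\end{proof}

\section{Extinct and complete ends}

Consider any solution of \eqref{main}, and let $s_*\le\infty$ be the upper end of its maximal interval of existence.

\begin{proposition}\label{extinct}
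If $s_*<\infty$, then $\xi$ converges to an interior point of one of the edges $\{\xi_k=0\}$, and Theorem \ref{thmD}(i) holds for this $k$. For each $k$ this behaviour is stable under perturbation.
\end{proposition}

We then say that the solution is \emph{extinct of type $k$}.

\begin{proof}
As $s\to s_*$, both $\eta$ and $\kappa$ stay bounded. So $\xi'$ is bounded and $\xi$ converges, necessarily to a boundary point. For $\epsilon=\xi_i+\xi_j$ we have $\kappa\le C\epsilon^{4/3}$, hence $\epsilon'\ge-C\epsilon$. So the limit is not a vertex, and exactly one $\xi_k$ tends to $0$. The function $z=\xi_k^{1/3}$ satisfies
\begin{equation}\label{z-eq}
3z'=z\,(4|\xi|^2-4\xi_k+\kappa)-36\,(V\xi_i\xi_j)^{2/3}\eta_k .
\end{equation}
If $w_k\le0$ throughout, then $z'\ge-Cz$, which is impossible. Since $w_k$ is increasing, $\eta_k(s_*)>0$.

With $z$ in place of $\xi_k$, the system \eqref{main} extends smoothly across the open edge, and $z'(s_*)<0$. Nearby solutions therefore cross the same edge. By \eqref{dictionary}, $t$ has a finite limit. The behaviour of the $f_i$ follows from $f_i^2=\xi_iV^{2/3}(\xi_1\xi_2\xi_3)^{-1/3}$.
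\end{proof}

If $s_*=\infty$, we must exclude that the volume becomes infinite at finite distance.

\begin{lemma}\label{kappa-not-zero}
If $s_*=\infty$, then all $w_i$ are eventually positive, and $\kappa$ does not tend to $0$.
\end{lemma}

\begin{proof}
If $w_k\le0$ for all $s$, then $\xi_k'\ge G_k$, so $\xi_k$ is bounded away from $0$. Then $w_k'=2V\xi_k$ forces $w_k\to\infty$, a contradiction. So for large $s$ the point $\eta$ lies in the triangle and all $\pi_i>0$.

Suppose $\kappa\to0$. Then $\xi'=G(\xi)+o(1)$ and
\[
(|\xi|^2)'=-8\sum\xi_i(\xi_i-|\xi|^2)^2+o(1).
\]
In the closed triangle the sum vanishes only at the centre, the midpoints of the edges and the vertices. At late times $|\xi|^2$ can cross a given level other than $\frac13,\frac12,1$ only downwards, so it converges. The limit set of $\xi$ is connected and invariant under the flow of $G$, and $|\xi|^2$ is constant on it. Hence $\xi$ converges to one of these seven points. We exclude each of them.

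If the limit is the centre, then $\kappa\to\infty$.

Suppose it is the midpoint of $\{\xi_k=0\}$. Then $\pi_i,\pi_j\to0$, while $\pi_k\to\infty$ by \eqref{product}. By \eqref{pi-eq}, eventually $\pi_k'\ge\pi_k(\pi_k/3-3)$. So $\pi_k$ blows up at finite $s$, a contradiction.

Suppose finally that $\xi_k\to1$. Then $\pi_k\to0$. Put $\Sigma=\pi_i+\pi_j$ and $\delta=\pi_i-\pi_j$, so that $|\delta|\le\Sigma$. Since $0\le\xi_l\pi_l\le\kappa$ for all $l$, \eqref{diff-eq} and \eqref{pi-eq} give
\[
\delta'=\big(1+\tfrac13\Sigma+o(1)\big)\delta+o(1),\qquad
\Sigma'=(1+o(1))\Sigma-\tfrac16\Sigma^2+\tfrac12\delta^2+o(1).
\]
If $|\delta|\ge\varepsilon$ at a sufficiently late time, then $|\delta|'\ge\delta^2/3$ from then on, and $\delta$ blows up. So $\delta\to0$, and therefore $\limsup\Sigma\le6$. Now \eqref{kappa-eq} gives $\kappa'/\kappa=6-\frac23\Sigma+o(1)\ge1$ for large $s$. This contradicts $\kappa\to0$.
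\end{proof}

\begin{proposition}\label{complete}
If $s_*=\infty$, then $t\to\infty$, all $w_i\to\infty$, and $X$ is complete on the end.
\end{proposition}

\begin{proof}
Choose $s_m\to\infty$ with $\kappa(s_m)$ bounded away from $0$, such that the intervals $I_m=[s_m-1,s_m]$ are disjoint and all $w_i>0$ on them. By \eqref{kappa-eq}, the function $Y=1/\kappa$ satisfies
\[
Y'=(2-8|\xi|^2)Y-2+2\bar\pi/\kappa\ \ge\ -6Y-2 .
\]
So $Y\le C$ on $I_m$, with $C$ independent of $m$, and $t\to\infty$ by \eqref{dictionary}.

Integrating the same equation bounds $\int_{I_m}\bar\pi/\kappa\,ds$ from above, uniformly in $m$. By the Cauchy--Schwarz inequality $\int_{I_m}\kappa/\bar\pi\,ds$ is uniformly bounded from below. Thus $\int^\infty\kappa/\bar\pi\,ds=\infty$. For large $s$ we have $u>0$, $dt/u=\kappa\,ds/(9\bar\pi)$ and $(\log w_i)'=\kappa/\pi_i\ge\kappa/(3\bar\pi)$. The remaining claims follow.
\end{proof}

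Let $E_k$ be the set of $(b,c)$ for which $\Sh_{b,c}$ is extinct of type $k$. By Lemma \ref{analytic} and Propositions \ref{extinct} and \ref{complete},
\begin{equation}\label{partition}
\text{$E_1,E_2,E_3$ are open and disjoint, and $\Sh_{b,c}$ is complete}\iff(b,c)\notin E_1\cup E_2\cup E_3 .
\end{equation}

\section{Ends with bounded scalar curvature}

This section is needed only for Theorem \ref{thmC} and the last assertion of Theorem \ref{thmD}. Put $\Delta=\max\pi_i-\min\pi_i$. Then $|\pi_i-\kappa|\le\Delta$. By \eqref{dictionary}, the scalar curvature is bounded if and only if $\Delta\le C\sqrt\kappa$ for some $C$.

The equations $\xi_i'=\xi_i(4|\xi|^2-4\xi_i+\kappa-\pi_i)$, \eqref{kappa-eq} and \eqref{pi-eq} form an autonomous polynomial system. We consider it on the set $\mathcal{P}$ where $\xi$ lies in the \emph{closed} triangle, $\pi_i\ge0$ and $\kappa=\sum\xi_i\pi_i>0$.

\begin{lemma}\label{large-kappa}
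For each $C$ there is $\kappa_C\ge 6$ with the following property. If a solution in $\mathcal{P}$ satisfies $\Delta\le C\sqrt\kappa$ on $[s_0,\infty)$, then $\Delta<7$ at all times $s\ge s_0$ at which $\kappa\ge\kappa_C$. In particular, $\Delta\le\max(7,C\sqrt{\kappa_C})$.
\end{lemma}

\begin{proof}
Let $\Delta=\pi_i-\pi_j$, and let $l$ be the third index. Then
\[
h+\pi_i+\pi_j=4|\xi|^2-3+\kappa+\tfrac13(\pi_i+\pi_j-2\pi_l)\ge\kappa-2-\tfrac13\Delta .
\]
By \eqref{diff-eq}, $\Delta'\ge(\kappa-2-\Delta/3)\Delta-4\kappa$ almost everywhere. So $\Delta'\ge\kappa\Delta/4$ whenever $\Delta\ge7$ and $\kappa$ is large in terms of $C$. By \eqref{kappa-eq}, $|(\sqrt\kappa)'|\le(C+3)\kappa$ for $\kappa\ge1$.

Suppose $\Delta\ge7$ at a time when $\kappa=\kappa_0$ is large. While $\int\kappa\,ds$ increases by $\sqrt{\kappa_0}/(2C+6)$, the function $\sqrt\kappa$ stays between $\frac12\sqrt{\kappa_0}$ and $\frac32\sqrt{\kappa_0}$. Meanwhile $\Delta$ grows at least by the factor $\exp(\sqrt{\kappa_0}/(8C+24))$. For large $\kappa_0$ this violates $\Delta\le C\sqrt\kappa$.
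\end{proof}

\begin{lemma}\label{vertex}
Consider a solution in $\mathcal{P}$ on $[0,\infty)$ with $\xi$ equal to a vertex, $\inf\kappa>0$ and $\Delta\le C\sqrt\kappa$. Then $\kappa>7/2$ and $\Delta<7$ at all times.
\end{lemma}

\begin{proof}
Let $\xi_k=1$, so that $\pi_k=\kappa$. By \eqref{diff-eq},
\[
(\pi_i-\pi_j)'=\big(1+\tfrac13(\kappa+\pi_i+\pi_j)\big)(\pi_i-\pi_j).
\]
As $\Delta$ is bounded by Lemma \ref{large-kappa}, $\pi_i=\pi_j$. Put $a=\pi_i-\kappa$. Then $\Delta=|a|$ and
\[
\kappa'=\kappa\big(6-\tfrac43a\big),\qquad a'=\kappa(a-4)+a\big(1-\tfrac13a\big).
\]
On $\frac72\le a\le4$ we have $a'\le-\frac7{12}$. So if $a\le4$ at some time, then eventually $a\le\frac72$. In that case $\kappa\to\infty$ and $a'\le\frac34-\frac12\kappa$, contradicting the boundedness of $a$. Hence $a>4$ throughout.

Let $\mathcal{T}=\{4<a<7,\ \kappa>\frac72,\ \kappa+4a>22\}$. On the three sides of $\mathcal{T}$ with $a>4$ the vector field points strictly outwards:
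\begin{itemize}
\item on $a=7$ we have $a'=3\kappa-\frac{28}3>0$;
\item on $\kappa=\frac72$ we have $a\ge\frac{37}8$, so $\kappa'<0$;
\item on $\kappa+4a=22$ we have $(\kappa+4a)'=-\frac43(1-5\theta+9\theta^2)<0$, where $\theta=a-4$.
\end{itemize}
Suppose the solution is outside $\mathcal{T}$ at some time. Then it stays outside, so $\kappa\le\kappa_C$ from then on by Lemma \ref{large-kappa}. Its limit set is therefore a compact subset of $\{\kappa>0\}\setminus\mathcal{T}$. The only fixed point with $\kappa>0$ is $(\kappa,a)=(\frac92,\frac92)\in\mathcal{T}$. By the Poincar\'e--Bendixson theorem there is a periodic orbit which encloses this point and misses $\mathcal{T}$. This is impossible, because $\mathcal{T}$ is connected and unbounded.
\end{proof}

\begin{proposition}\label{uniform}
There is a universal constant $w_0>0$ with the following property. On any solution of \eqref{main} with $s_*=\infty$ and scalar curvature bounded as $s\to\infty$, we have $\kappa>3$ and $\Delta<7$ whenever $\min_iw_i\ge w_0$.
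\end{proposition}

\begin{proof}
Let $\mathcal{O}=\{\kappa>3,\ \Delta<7\}$. We first prove a compactness statement.

\emph{Claim.} Consider a sequence of solutions and times $s_m$ with $\min_iw_i(s_m)\to\infty$. Assume that $\kappa\ge\kappa_0>0$ and $\Delta\le C\sqrt\kappa$ on $[s_m,\infty)$, with constants independent of $m$. Then for large $m$ the $m$-th solution lies in $\mathcal{O}$ at time $s_m$.

Otherwise we may pass to a subsequence along which it never does. By Lemma \ref{large-kappa}, $\kappa(s_m)<\kappa_C$, so we may assume that $(\xi,\pi,\kappa)(s_m)$ converges. By \eqref{product} the limit of $\xi(s_m)$ is a vertex. Since $\Delta$ is uniformly bounded, \eqref{kappa-eq} shows that $\kappa$ grows at most at a uniform exponential rate. So the translated solutions converge to a solution on $[0,\infty)$ as in Lemma \ref{vertex}. Its initial point lies in the open set $\mathcal{O}$, a contradiction.

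Now take a single solution with $\Delta\le C\sqrt\kappa$ for large $s$. By \eqref{kappa-eq}, $\kappa'/\kappa\ge\frac23-2C\sqrt\kappa$, so $\kappa$ is bounded away from $0$. By Proposition \ref{complete} the claim applies to every sequence $s_m\to\infty$. Hence the solution eventually stays in $\mathcal{O}$.

If the proposition failed, there would be a sequence of such solutions with last times $s_m$ outside $\mathcal{O}$ and $\min_iw_i(s_m)\to\infty$. On $[s_m,\infty)$ they satisfy $\kappa\ge3$ and $\Delta\le7\le5\sqrt\kappa$. This contradicts the claim.
\end{proof}

\begin{lemma}\label{AC}
Suppose $\Delta<7$ on $[s_0,\infty)$ and $\kappa(s_0)\ge100$. Then $\kappa>21$ on $[s_0,\infty)$, and each $f_i/t$ has a positive limit.
\end{lemma}

\begin{proof}
Let $J=216\,V\eta_1\eta_2\eta_3=\pi_1\pi_2\pi_3\,\kappa^{-3/2}$. While $\kappa\ge21$,
\[
(\kappa-7)^3\le\kappa^{3/2}J\le(\kappa+7)^3,\qquad(\log J)'=\sum_i\frac{\kappa}{\pi_i}-2\ge\frac14 .
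\]
We have $J(s_0)>800$, whereas $\kappa=21$ would force $J<300$. So $\kappa>21$ for all $s\geq s_0$, and $J$ and $\kappa$ grow at least exponentially. Hence $|(\log\eta_i)'|=|\xi_i/\eta_i-1|\le7/(\kappa-7)$ is integrable, and $\eta$ and $\xi$ converge to the same interior point. Finally $\partial_tV^{1/3}=\frac16(\xi_1\xi_2\xi_3)^{-1/3}$ has a positive limit, and so does $f_i/V^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
By Propositions \ref{extinct} and \ref{complete}, only the last assertion remains. By Proposition \ref{uniform}, eventually $\kappa>3$ and $\Delta<7$. If $\kappa\ge100$ at such a time, Lemma \ref{AC} applies. Otherwise $3<\kappa<100$ for large $s$, so $s$ is comparable to $t$. In this case the $\pi_i$ are bounded and all $w_i\to\infty$, so $\xi$ converges to a vertex by \eqref{product}.
\end{proof}

\section{Analysis of the families $\Sh_{b,c}$}

\subsection{Proof of Theorem \ref{thmA}}

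Let $c=0$, so that $f_2=f_3$ and $w_2=w_3$. Define $r$ by $dr=dt/f_1$, and denote $d/dr$ by a dot. Set
\[
\sigma=\frac{f_1^2}{2f_2^2},\qquad n=\sigma-\frac12,\qquad \Theta=\frac{3w_1}{f_1},\qquad v=\frac{f_1^3}{3w_1}-1,\qquad D=2-\sigma+3v .
\]
Here $\sigma$, $\Theta$ and $1+v$ are positive. In particular $D>-1-\sigma$. From \eqref{t-system} we obtain
\[
\dot s=1+\sigma,\qquad(\log w_1)\dot{}=1+\sigma+D,\qquad(\log f_1)\dot{}=1-\sigma+3f_1(q_2-q_1)=1-\sigma+\Theta D .
\]
With $\rho=3\Theta D-4n$ this gives the polynomial system
\begin{equation}\label{Sp2}
\dot n=\sigma\rho,\qquad \dot D=(1+D)(\rho-D)-\sigma D,\qquad\dot\Theta=\Theta\big(2\sigma+(1-\Theta)D\big).
\end{equation}
As $t\to0$ we have $r\to-\infty$ and $(\sigma,D,\Theta)\to(0,2,0)$. The line $n=D=0$ is invariant, so our solutions never meet it. The earlier variables are
\begin{equation}\label{translate}
\xi_1=\frac{\sigma}{1+\sigma},\qquad\eta_1=\frac{\sigma}{1+\sigma+D},\qquad\pi_1=\frac{3\Theta}{1+\sigma},\qquad\pi_2-\pi_1=\pi_1D .
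\end{equation}
In particular $D$ has the sign of $\eta_1'=\xi_1-\eta_1$.

If $v\equiv0$, then $f_1=t$, $\Theta=t^2$ and $\Theta(2-\sigma)=\sigma$, which gives $b=1/2$. For the rest of this subsection we assume $b\neq1/2$, so that the analytic function $v$ has isolated zeros. We also assume $s_*=\infty$, and derive a contradiction in three steps.

The main tool is the function
\[
F=\rho-(1+v)D .
\]
The system \eqref{Sp2} gives
\[
\dot v=(1+v)(\rho-D),\qquad \dot\rho=3\Theta(\rho-D)+3\Theta D(\sigma+\rho-\Theta D)-4\sigma\rho .
\]
Hence $F=\sigma\,(v/\sigma)\dot{}$. Substituting these formulas into $\dot F=\dot\rho-\dot vD-(1+v)\dot D$ yields the polynomial identity
\begin{equation}\label{F-eq}
\dot F=\mathfrak{a}F-\tfrac23\,v^2D(3+2D),\qquad
\mathfrak{a}=(3+2D)\Theta-3(1+\sigma)-\tfrac43v(3+D).
\end{equation}
As $r\to-\infty$ we have $F\to0$ and $\mathfrak a\to-3$. So $F\exp(-\int\mathfrak a\,dr)$ starts at $0$ and is strictly decreasing as long as $D>0$. Therefore
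\begin{equation}\label{F-neg}
F<0\quad\text{up to and including the first zero of $D$.}
\end{equation}

\begin{lemma}\label{step1}
$D$ has a zero.
\end{lemma}

\begin{proof}
Suppose $D>0$ throughout. Then $\xi_1>\eta_1$, and $\eta_1$ increases to a limit $\eta_\infty\in(0,1]$. By \eqref{F-neg} the function
\[
\frac v\sigma=\frac1{3\eta_1}-\frac1{\xi_1}+1
\]
is decreasing. It is bounded below, so it converges, and so does $\xi_1$. Since $\eta_1'=\xi_1-\eta_1$, the limit of $\xi_1$ is $\eta_\infty$.

Suppose $\eta_\infty<1$. Then $\sigma$ and $v$ converge, $D\to0$ and $r\to\infty$. Also $f_1^3=2\sigma V\to\infty$, so $\Theta=f_1^2/(1+v)\to\infty$ and $\mathfrak a\to\infty$. By \eqref{F-eq} and \eqref{F-neg}, $F\to-\infty$. But $F\ge-4n-(1+v)D$ is bounded below, a contradiction.

Suppose $\eta_\infty=1$. Then $\sigma\to\infty$ and $v/\sigma$ decreases to $1/3$. Hence $D>2$. Put $a=\pi_2-\pi_1=\pi_1D$. Then $\kappa=\pi_1+(1-\xi_1)a=\pi_1+o(1)a$, so $\kappa<a$ for large $s$. Dividing $F<0$ by $1+\sigma$ and using \eqref{translate} gives
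\[
\pi_1(a-4)<\big(\tfrac13+o(1)\big)a .
\]
By \eqref{diff-eq},
\[
a'=\big(4|\xi|^2-3+\kappa-\tfrac13a\big)a-4\kappa(\eta_1-\eta_2)\le\big(\tfrac43+o(1)\big)a-\big(\tfrac13+o(1)\big)a^2 .
\]
So $\limsup a\le4$. Now \eqref{kappa-eq} gives $\kappa'/\kappa=6-\frac43a+o(1)\ge\frac12$ for large $s$. This contradicts $\kappa<a$.
\end{proof}

The remaining two steps use barriers of the form $B=P(\Theta)D-Q(\Theta)n$. Splitting \eqref{Sp2} into linear and quadratic terms in $(n,D)$ gives
\begin{align*}
\dot n&=\tfrac32\Theta D-2n+n(3\Theta D-4n),\\
\dot D&=\big(3\Theta-\tfrac32\big)D-4n+D\big((3\Theta-1)D-5n\big),\\
\dot\Theta&=\Theta+\Theta\big((1-\Theta)D+2n\big).
\end{align*}
At a zero of $B$ write $(D,n)=\mu\,(Q,P)$. With $R=Q\,\partial_\Theta P-P\,\partial_\Theta Q$ we find $\dot B=\mu L_1+\mu^2L_2$, where
\begin{equation}\label{barrier}
\begin{aligned}
L_1&=-4P^2+\big(3\Theta+\tfrac12\big)PQ-\tfrac32\Theta Q^2+\Theta R,\\
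L_2&=-PQ(P+Q)+\Theta\big((1-\Theta)Q+2P\big)R .
\end{aligned}
\end{equation}

\begin{lemma}\label{step2}
There is a time $r_2$ at which $n=0$, $D<0$ and $\Theta>1$.
\end{lemma}

\begin{proof}
Let $r_1$ be the first zero of $D$. There $F=-4n$, so $n(r_1)>0$ by \eqref{F-neg}. Let $r_0<r_1$ be the last zero of $n$ before $r_1$. Since $\dot D=-4n$ at zeros of $D$, we have $D<0$ after $r_1$ for as long as $n>0$.

Suppose $n>0$ for all $r>r_1$. Then $\rho<0$, so $\xi_1$ is decreasing and greater than $1/3$, and $\kappa\to\infty$. Also $G_1=2\xi_1(1-\xi_1)(1-3\xi_1)<0$. The negative function $N=\xi_1-\eta_1$ thus satisfies $N'\le(\kappa-1)N$, and tends to $-\infty$. This is absurd. So $n$ has a first zero $r_2>r_1$. As $(n,D)\ne(0,0)$, we have $D(r_2)<0$.

At $\Theta=1$ we have $\dot\Theta=2\sigma>0$. (This reflects the monotonicity of $(3f_1+\lambda w_1)/V$ found in \cite{HJN}.) So if $\Theta(r_2)\le1$, then $\Theta<1$ on $[r_0,r_2)$. Take
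\[
P=\Theta(1-\Theta),\qquad Q=1-\tfrac32\Theta .
\]
Then $B(r_0)>0\ge B(r_2)$, so $B$ has a first zero in $(r_0,r_2]$. At this zero $\mu>0$. Indeed, before $r_2$ both $n$ and $P$ are positive, while a zero at $r_2$ has $\Theta=1$, so that $D$ and $Q$ are both negative. Here $R=1-2\Theta+\frac32\Theta^2$, and \eqref{barrier} gives
\[
L_1=\tfrac18\Theta^2(2-5\Theta+4\Theta^2)>0,\qquad L_2=\tfrac14\Theta^2(1-\Theta)(2+3\Theta-3\Theta^2)\ge0 .
\]
So $\dot B>0$ at the first zero of $B$, a contradiction.
\end{proof}

\begin{lemma}\label{step3}
A solution which reaches a point with $n=0$, $D<0$ and $\Theta>1$ has $s_*<\infty$.
\end{lemma}

\begin{proof}
Take $P=3(\Theta-1)$ and $Q=2\Theta$. The solution immediately enters the region
\[
\mathcal{R}=\{n<0,\ \Theta>1,\ B<0\}.
\]
In $\mathcal R$ we have $D<\frac{2\Theta}{3(\Theta-1)}n<0$. Since $\Theta^2\geq4(\Theta-1)$, it follows that
\[
\dot n<4\sigma n<0,\qquad\dot\Theta>\tfrac23|n|\,\Theta^2 .
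\]
So the solution can leave $\mathcal R$ only through $B=0$, at a point with $\mu=D/(2\Theta)<0$. Here $R=6$, and \eqref{barrier} gives
\[
L_1=3(\Theta-1)(4\Theta^2-13\Theta+12),\qquad L_2=6\Theta(\Theta-1)(9-7\Theta).
\]
Hence
\[
\dot B=3\mu(\Theta-1)\big[4\Theta^2-13\Theta+12+D(9-7\Theta)\big].
\]
We have $-\frac32<D<0$, because $\sigma<\frac12$. The bracket is affine in $D$. It is positive at $D=0$, and equals $(\Theta-1)(4\Theta+\frac32)>0$ at $D=-\frac32$. Thus $\dot B<0$, and the solution stays in $\mathcal R$.

As $|n|$ is increasing, the inequality for $\dot\Theta$ shows that $r$ is bounded above. Since $\dot s<3/2$, so is $s$.
\end{proof}

Lemmas \ref{step2} and \ref{step3} contradict the assumption $s_*=\infty$. So $\Sh_{b,0}$ is extinct, and because $\xi_2=\xi_3$ it is of type $1$:
\begin{equation}\label{type1}
(b,0)\in E_1\qquad\text{for all } b\neq1/2 .
\end{equation}
Together with \eqref{explicit} and Theorem \ref{HN-thm}, this proves Theorem \ref{thmA}.\qed

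\subsection{Proof of Theorem \ref{thmB}}

\begin{lemma}\label{large-c}
For each $b>0$ and all sufficiently large $c$ we have $(b,c)\in E_3$.
\end{lemma}

\begin{proof}
Let $V_1=10^{-3}$ and $c>18V_1$. We consider only times with $V\le V_1$. Then
\[
\kappa<\tfrac18,\qquad 0<\eta_1<1,\qquad\eta_2<0,\qquad\eta_3\ge\frac{c}{18V}.
\]
At $\xi_2=1/3$ we would have $\xi_2'>0$. So $\xi_2>1/3$ by \eqref{initial}.

Next, $|\xi|^2\ge\xi_1^2+\frac12(1-\xi_1)^2$ gives $G_1\ge2\xi_1(1-4\xi_1)$. Until $\xi_1$ first reaches $1/4$, the inequality $\xi_1>\eta_1$ is preserved, because $(\xi_1-\eta_1)'=G_1>0$ at a point of equality. On this interval $\xi_1'\ge2\xi_1(1-4\xi_1)$, and \eqref{initial} gives $\xi_1\ge V^2/(2b^6+4V^2)$. Afterwards $\xi_1>1/8$, since $\xi_1'\ge\frac18-\kappa>0$ at $\xi_1=1/8$.

These lower bounds for $\xi_1$ and $\xi_2$ do not depend on $c$. By \eqref{z-eq}, for $V_1/2\le V\le V_1$ the function $z=\xi_3^{1/3}$ satisfies
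\[
3z'\le5-2cV^{-1/3}(\xi_1\xi_2)^{2/3}\le5-\varepsilon c,
\]
where $\varepsilon>0$ depends only on $b$. Since $0<z<1$, for large $c$ the solution does not reach $V=V_1$. The lower bounds for $\xi_1$ and $\xi_2$ show that it is extinct of type $3$.
\end{proof}

Fix $b\neq1/2$. By \eqref{type1} and Lemma \ref{large-c}, the connected set $\{b\}\times[0,\infty)$ meets both $E_1$ and $E_3$. By \eqref{partition} it contains a point $(b,c)$ for which $\Sh_{b,c}$ is complete, and $c>0$ by \eqref{type1}. The vector field is complete by Proposition \ref{complete}.

The zero set of $X$ consists of the zero section and possibly some isolated principal orbits. An isomorphism of solitons therefore preserves the zero section. The scale is fixed by $\lambda=-9$. The volume of the zero section is a universal multiple of $b^4$, and the scalar curvature along it is $-c^2/b^4$. So $b$ and $|c|$ are invariants of the soliton.\qed

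\subsection{Proof of Theorem \ref{thmC}}

A superscript $0$ refers to the explicit shrinker. By \eqref{explicit}, $\xi^0$ and $\eta^0$ converge to $\xi^\infty=(\frac23,\frac16,\frac16)$. Moreover $\kappa^0\to\infty$ and $\Delta^0=6t^2/(1+3t^2)<2$.

For any solution, \eqref{main} shows that $\zeta=\eta_2-\eta_3$ satisfies the linear equation
\[
\zeta''=(\kappa-1+g)\zeta'+g\zeta,\qquad g=4(|\xi|^2-\xi_2-\xi_3)\in[-4,4].
\]
Consequently, as long as $\kappa>10$,
\begin{equation}\label{cone}
\text{the condition $|\zeta|<|\zeta'|$ is preserved, and it implies $(\log|\zeta'|)'\ge\kappa-9$.}
\end{equation}

\begin{lemma}\label{linear}
Let $\beta=\partial_c\zeta$ at $(b,c)=(1/2,0)$. Then $|\beta|<|\beta'|$ at arbitrarily large values of $s$.
\end{lemma}

\begin{proof}
The function $V(t)$ is even in $c$, so $\beta=m/(2V)$, where $m=\partial_c(w_2-w_3)$ at fixed $t$. Differentiating the equation for $\log(f_2^2/f_3^2)$ in \eqref{t-system} along \eqref{explicit} gives
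\[
m_{tt}-\Phi_t\,m_t+9m=0,\qquad e^{-\Phi}=t^2(1+t^2)^{-4}e^{-3t^2/2},\qquad m(0)=-\tfrac29 .
\]
Hence $\nu=m_t=\frac23t+O(t^2)$. The polynomial $\frac14(t^4+2t^2-1)$ solves the same equation with $12$ in place of $9$. Its derivative is $\nu_0=t(1+t^2)$. Differentiating both equations and forming the Wronskian yields
\[
e^{-\Phi}\nu_0^2\,(\nu/\nu_0)_t=3\int_0^te^{-\Phi}\nu\nu_0\,dt .
\]
So $\nu/\nu_0$ is positive and increasing. Since $e^{-\Phi}\nu_0^2\le e^{-3t^2/2}$, we get $(\nu/\nu_0)_t\ge\varepsilon e^{3t^2/2}$ for $t\ge1$ and some $\varepsilon>0$. Thus $m$ grows faster than any power of $t$. On the other hand, $|\beta'|\le|\beta|$ for all large $s$ would give $m=O(V^2)=O(t^6)$.
\end{proof}

\begin{proof}[Proof of the first assertion]
Choose $s_0$ as in Lemma \ref{linear}, so large that $\kappa^0(s_0)>100$ and $\min_iw_i^0(s_0)>w_0$. The function $\zeta$ is analytic in $(b,c)$ and odd in $c$. Hence for all $(b,c)$ near $(1/2,0)$ with $c\ne0$ we have
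\[
|\zeta|<|\zeta'|,\qquad\kappa>100,\qquad\min_iw_i>w_0\qquad\text{at } s_0 .
\]
Suppose such a solution is complete with bounded scalar curvature. By Proposition \ref{uniform} and Lemma \ref{AC}, $\kappa>21$ on $[s_0,\infty)$. By \eqref{cone}, $|\zeta'|\to\infty$. This is impossible, because $\eta'=\xi-\eta$ and both $\xi$ and $\eta$ lie in the triangle. The case $c=0$ is covered by Theorem \ref{thmA}.
\end{proof}

\begin{lemma}\label{small-c}
For all sufficiently small $c\neq0$ we have $(1/2,c)\in E_2\cup E_3$.
\end{lemma}

\begin{proof}
Put $N=\xi-\eta$, so that $N'=G(\xi)+(\kappa-1)N$. Define
\[
y=|\zeta'|=|N_2-N_3|,\qquad Z=|N_1-N_1^0|+|\eta_1-\eta_1^0| .
\]
Fix a closed ball $\mathcal{N}$ around $\xi^\infty$ inside the open triangle. On $\mathcal N$, both $G_1$ and $(\xi_1\xi_2\xi_3)^{2/3}$ are smooth functions of $\xi_1$ and $(\xi_2-\xi_3)^2$. Also $\kappa^0N_1^0=\xi_1^0(\kappa^0-\pi_1^0)$ is bounded. We have
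\[
(N_1-N_1^0)'=(\kappa-1)(N_1-N_1^0)+\Big(\frac{\kappa}{\kappa^0}-1\Big)\kappa^0N_1^0+G_1(\xi)-G_1(\xi^0).
\]
So there is a constant $C$ such that, in the sense of upper Dini derivatives,
\begin{equation}\label{Z-ineq}
Z'\le(\kappa+C)Z+Cy^2\qquad\text{whenever }\xi,\xi^0\in\mathcal{N},\ \kappa\geq1\text{ and }|\zeta|\le y .
\end{equation}

Let $\varepsilon\in(0,1)$ be so small that $\mathcal N$ contains the ball of radius $10\varepsilon$ around $\xi^\infty$. Choose $s_0$ as in Lemma \ref{linear}, so large that for $s\ge s_0$ the points $\xi^0,\eta^0$ lie within $\varepsilon$ of $\xi^\infty$, and $\kappa>4C+27$ whenever $\xi\in\mathcal{N}$. At $s_0$ we have $Z=O(c^2)$, because $\xi_1$ and $\eta_1$ are even in $c$, while $y$ is comparable to $|c|$. Hence for small $c\ne0$ the inequalities
\[
|\zeta|<y,\qquad Z<y^{3/2}
\]
hold at $s_0$. They persist as long as $y\le\varepsilon$. Indeed, they keep $\xi$ in $\mathcal{N}$, and the first one is preserved by \eqref{cone}. At a point with $Z=y^{3/2}$, \eqref{Z-ineq} and \eqref{cone} give
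\[
Z'\le(\kappa+2C)Z<\tfrac32(\kappa-9)Z\le(y^{3/2})' .
\]
By \eqref{cone}, $y$ reaches $\varepsilon$ at some time $s_c$. By continuous dependence, $s_c\to\infty$ as $c\to0$.

Take any sequence $c\to0$, and pass to a subsequence along which $(\xi,\eta)(s_c)$ converges to some $(\hat\xi,\hat\eta)$. Then $\hat\eta=\xi^\infty+O(\varepsilon)$, and $\hat N=\hat\xi-\hat\eta$ satisfies $|\hat N_1|\le\varepsilon^{3/2}$ and $|\hat N_2-\hat N_3|=\varepsilon$. If $\varepsilon$ was chosen small enough, the ray from $\hat\eta$ through $\hat\xi$ meets the boundary of the triangle close to $(\frac23,\frac13,0)$ or $(\frac23,0,\frac13)$. In particular it meets an open edge $\{\xi_k=0\}$ with $k\in\{2,3\}$.

Put $\gamma=\frac1{36}e^{-2s_c/3}$ and $s=s_c+\gamma\vartheta$. Then \eqref{main} becomes
\[
\frac{d\xi}{d\vartheta}=\gamma G(\xi)+e^{2\gamma\vartheta/3}(\xi_1\xi_2\xi_3)^{2/3}(\xi-\eta),\qquad\frac{d\eta}{d\vartheta}=\gamma(\xi-\eta).
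\]
For $\gamma=0$ the solution starting at $(\hat\xi,\hat\eta)$ runs along the ray. In the coordinate $\xi_k^{1/3}$ the system is smooth across the open edge. Since $\hat\eta_k>0$, this solution crosses the edge transversally at finite $\vartheta$. As $\gamma\to0$ along the subsequence, its late terms lie in $E_k$. The original sequence was arbitrary, so the lemma follows.
\end{proof}

\begin{proof}[Proof of the second assertion]
By \eqref{type1} and Lemma \ref{small-c}, every sufficiently small circle around $(1/2,0)$ meets both $E_1$ and $E_2\cup E_3$. The circle is connected, so by \eqref{partition} it contains a parameter for which $\Sh_{b,c}$ is complete.
\end{proof}

\begin{thebibliography}{HKP}

\bibitem[AH]{AH}
M.~F. Atiyah and N.~Hitchin, \emph{The Geometry and Dynamics of Magnetic Monopoles}, Princeton University Press, 1988.

\bibitem[Bry]{Bryant}
R.~L. Bryant, \emph{Some remarks on $\mathrm{G}_2$-structures}, Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109.

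\bibitem[Fow]{Fowdar}
U.~Fowdar, \emph{$S^1$-invariant Laplacian flow}, arXiv:2007.05130.

\bibitem[HJN]{HJN}
M.~Haskins, R.~Juneman and J.~Nordstr\"om, \emph{$\Sp(2)$-invariant expanders and shrinkers in Laplacian flow}, arXiv:2501.05437.

\bibitem[HKP]{HKP}
M.~Haskins, I.~Khan and A.~Payne, \emph{Uniqueness of asymptotically conical gradient shrinking solitons in $\mathrm{G}_2$-Laplacian flow}, arXiv:2210.07954.

\bibitem[HN]{HN}
M.~Haskins and J.~Nordstr\"om, \emph{Cohomogeneity-one solitons in Laplacian flow: local, smoothly-closing and steady solitons}, arXiv:2112.09095.

\bibitem[Lau]{Lauret}
J.~Lauret, \emph{Laplacian solitons: questions and homogeneous examples}, Differential Geometry and its Applications \textbf{54} (2017), 345--360.

\bibitem[Leh]{Lehmann}
F.~Lehmann, \emph{Geometric transitions with Spin(7) holonomy via a dynamical system}, arXiv:2012.11758.

\bibitem[Lin]{Lin}
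C.~Lin, \emph{Laplacian solitons and symmetry in $\mathrm{G}_2$-geometry}, Journal of Geometry and Physics \textbf{64} (2013), 111--119.

\end{thebibliography}

\end{document}
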